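\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\begin{document}
\small

\title{\bf Optimal wet-part doubling for log-concave\\ probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
For a log-concave probability measure $\mu$ on $\R^n$, $n\gr2$, let $w_\mu(t)$ be the measure of the set of points of Tukey half-space depth at most $t$. We show that
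$$w_\mu(\lambda t)\ls\lambda\left(1+\frac{C\log\lambda}{n-1}\right)^{\frac{n-1}{2}}w_\mu(t)$$
for all $\lambda\gr1$ and $t>0$, with an absolute constant $C$. Up to the value of $C$, this is optimal for every $n$ and every $\lambda$, even among symmetric measures. It halves the exponent in the recent bound of Giannopoulos and Pafis and removes their factor $C^n$. In particular, $w_\mu$ is doubling with a constant that does not depend on the dimension. For the uniform measure on a convex body we obtain a bound that is linear in $\lambda$. The proofs rely on the surfaces traced by barycenters of caps, on Minkowski interpolation between two levels, and on a curvature inequality for nested convex bodies.
\end{abstract}

\section{Introduction}\label{sec:introduction}

If all caps of relative volume $t$ are cut off from a convex body, the removed set is called the wet part, and what remains is the convex floating body \cite{BL,SW}. This article determines how fast the wet part can grow with $t$. We first recall what is known for convex bodies, and then turn to log-concave measures.

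Write $w_K(t)$ for the relative volume of the wet part of a convex body $K\subset\R^n$, $n\gr2$. B\'ar\'any and Larman \cite[Theorem~1]{BL} showed that the convex hull of $N$ independent uniform points in $K$ misses, on average, a proportion of $K$ of order $w_K(1/N)$. One ingredient of their work is the comparison
\begin{equation}\label{eq:BL}
w_K(\lambda t)\ls C_n\lambda^nw_K(t),
\end{equation}
valid for $\lambda\gr1$ and small $t$ \cite[Theorem~7]{BL}.

For a probability measure $\mu$ on $\R^n$, the corresponding notions come from the half-space depth of Tukey \cite{Tukey}. We put
$$q_\mu(x)=\inf\{\mu(H):H\text{ a closed half-space},\ x\in H\},\qquad w_\mu(t)=\mu(\{q_\mu\ls t\}).$$
B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote \cite{BFGHR} asked whether a comparison like \eqref{eq:BL} holds for log-concave measures. Giannopoulos and Pafis \cite[Theorem~1.1]{GP} proved that it does, in the form
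\begin{equation}\label{eq:GP}
w_\mu(\lambda t)\ls C^n\lambda\left(1+\frac{\log\lambda}{n-1}\right)^{n-1}w_\mu(t).
\end{equation}
They also showed that a correction to the linear term is needed. In their examples \cite[Section~6]{GP}, the ratio $w_\mu(\lambda t)/(\lambda w_\mu(t))$ is at least $c_n(\sqrt{\log\lambda}/\log\log\lambda)^{n-1}$ for arbitrarily large values of $\lambda$. This leaves two questions open: the true order of the correction as $\lambda\to\infty$, and whether the constant must grow with $n$ when $\lambda$ is fixed.

Our first two theorems answer both.

\begin{theorem}\label{th:upper}
There is an absolute constant $C\gr1$ with the following property. If $\mu$ is a log-concave probability measure on $\R^n$, $n\gr2$, then
\begin{equation}\label{eq:upper}
w_\mu(\lambda t)\ls\lambda\left(1+\frac{C\log\lambda}{n-1}\right)^{\frac{n-1}{2}}w_\mu(t)
\end{equation}
for all $\lambda\gr1$ and $t>0$. In particular, for an absolute constant $\kappa$,
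\begin{equation}\label{eq:dimension-free}
w_\mu(\lambda t)\ls\lambda^\kappa w_\mu(t).
\end{equation}
\end{theorem}

Only the value of $C$ can be improved in \eqref{eq:upper}, whatever the relative size of $n$ and $\lambda$.

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ such that, for every $n\gr2$ and every $\lambda>1$, some symmetric log-concave probability measure $\mu$ on $\R^n$ and some $0<t<1/\lambda$ satisfy
$$w_\mu(\lambda t)\gr\lambda\left(1+\frac{c\log\lambda}{n-1}\right)^{\frac{n-1}{2}}w_\mu(t).$$
\end{theorem}

Thus, in a fixed dimension, the largest possible value of $w_\mu(\lambda t)/w_\mu(t)$ has exact order $\lambda(\log\lambda)^{(n-1)/2}$ as $\lambda\to\infty$. We do not determine the best values of $c$ and $C$.

The correction stays bounded under a stronger concavity assumption. For $n<\beta<\infty$, let $\mathcal P_{n,\beta}$ be the class of probability measures on $\R^n$ having a density $f$ with convex support, on which $f^{1/(\beta-n)}$ is concave. Let $\mathcal P_{n,n}$ consist of the uniform measures on convex bodies, and $\mathcal P_{n,\infty}$ of all log-concave probability measures. These are the $1/\beta$-concave measures of Borell \cite{Borell}.

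\begin{theorem}\label{th:beta}
There is an absolute constant $C$ such that, for $2\ls n\ls\beta\ls\infty$, $\mu\in\mathcal P_{n,\beta}$, $\lambda\gr1$ and $t>0$,
\begin{equation}\label{eq:beta}
w_\mu(\lambda t)\ls\lambda\left(1+\frac{C\min\{\beta,\log\lambda\}}{n-1}\right)^{\frac{n-1}{2}}w_\mu(t).
\end{equation}
In particular, $w_K(\lambda t)\ls C_1^n\lambda w_K(t)$ for every convex body $K\subset\R^n$, where $C_1$ is an absolute constant.
\end{theorem}

So the exponent $n$ in \eqref{eq:BL} can be replaced by $1$. For $2n\ls\beta<\infty$, Theorem~\ref{th:beta} gives a linear bound with constant $(C\beta/n)^{(n-1)/2}$, and Proposition~\ref{prop:example} with $k=\beta/2$ shows that this too is optimal up to the value of $C$.

\smallskip

The proof of \eqref{eq:GP} in \cite{GP} compares exponential tilts of $\mu$, one ray at a time. From that work we take the idea of parametrizing points by a direction and a level, and of estimating the resulting Jacobian by the slicing theorem of Klartag and Lehec \cite{KL}. Instead of tilts we use the barycenters of the half-spaces of measure $e^{-T}$. These trace the boundary of a convex body $Z_T$, known as a zonoid trimmed region \cite{KM} or an Ulam floating body \cite{HSW}. To prove \eqref{eq:dimension-free}, we join each point of depth $e^{-T}$ to the point of $\partial Z_{T+n}$ with the same normal, and estimate the measure swept out by these segments.

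For large $\lambda$ we compare two levels only after integrating over all directions. This is where the exponent is halved, and it rests on the following inequality. Here $h_K$ is the support function, $\det D^2h_K$ is the product of the principal radii of curvature, and $\sigma$ is the surface measure on $S^{n-1}$.

\begin{theorem}\label{th:nested}
Let $K\subset\inte(K')$ be convex bodies of class $C^2_+$ in $\R^n$, $n\gr2$. Set $\Delta=h_{K'}-h_K$ and $V(u)=\vol_{n-1}(\{x\in K':\ip{x}{u}=h_K(u)\})$. Then, with an absolute constant $C$,
\begin{equation}\label{eq:nested}
\int_{S^{n-1}}\left(\frac{\det D^2h_K}{\Delta^{n-1}}\right)^{1/2}d\sigma\ls(Cn)^{\frac{n-1}{2}}\int_{S^{n-1}}\frac{V}{\Delta^{n-1}}\,d\sigma.
\end{equation}
\end{theorem}

We deduce it from the Bourgain--Milman inequality \cite{BM} and the Cauchy formula in Funk geometry of Arya and Mount \cite{AM}. Volume products were used in a related way for polytope approximation by Arya, da Fonseca and Mount \cite{AFM}. The exponent $(n-1)/2$ is familiar from that subject, and it also occurs in the half-space covering theorem of Pafis \cite[Theorem~1.3]{Pafis-covering}.

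\medskip

The theorems have a direct consequence for the convex hull $P_N$ of $N$ independent points with log-concave law $\mu$. Pafis \cite[Theorem~1.3]{Pafis-random} proved that, for $N\gr N_n$ and $0\ls k\ls n-1$, the expected number $\mathbb Ef_k(P_N)$ of its $k$-faces equals $Nw_\mu(1/N)$ up to factors depending only on $n$. Hence
$$\mathbb Ef_k(P_N)\ls C_n\bigl(1+\log(M/N)\bigr)^{\frac{n-1}{2}}\,\mathbb Ef_k(P_M),\qquad M\gr N\gr N_n.$$
For uniform points in a convex body, Theorem~\ref{th:beta} removes the logarithmic factor. The expected face numbers are then increasing in $N$ up to a constant depending only on $n$. For the question of exact monotonicity, see \cite{DGGMR}.

\medskip

Section~\ref{sec:preliminaries} collects the known inequalities that we need and reduces the problem to smooth densities. Section~\ref{sec:caps} studies the bodies $Z_T$ and expresses the measure of the wet part through them. We prove \eqref{eq:dimension-free} in Section~\ref{sec:dimension-free}, and Theorems~\ref{th:upper}, \ref{th:beta} and~\ref{th:nested} in Section~\ref{sec:large}. The examples for Theorem~\ref{th:lower} are constructed in Section~\ref{sec:examples}.

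\section{Preliminaries}\label{sec:preliminaries}

Throughout, $n\gr2$ and $d=n-1$. Unnumbered constants $c,C>0$ are absolute and need not be the same at each occurrence. We write
$$a\asymp b\quad\text{if}\quad C^{-n}b\ls a\ls C^nb.$$
The Euclidean unit ball of $\R^k$ is $B_2^k$, and $\omega_k=\pi^{k/2}/\Gamma(k/2+1)$ is its volume. For $u\ne0$ we set $H(u,a)=\{x:\ip{x}{u}=a\}$ and $H^+(u,a)=\{x:\ip{x}{u}\gr a\}$.

All our log-concave measures are full-dimensional, so they have log-concave densities. By Borell \cite{Borell}, for finite $\beta$ the class $\mathcal P_{n,\beta}$ consists of the full-dimensional probability measures with
\begin{equation}\label{eq:borell}
\mu((1-\tau)A+\tau B)^{1/\beta}\gr(1-\tau)\mu(A)^{1/\beta}+\tau\mu(B)^{1/\beta}
\end{equation}
for all $0<\tau<1$ and all compact sets $A,B$ of positive measure. These classes increase with $\beta$, and the convolution of members of $\mathcal P_{n,\beta_1}$ and $\mathcal P_{n,\beta_2}$ belongs to $\mathcal P_{n,\beta_1+\beta_2}$. Marginals of log-concave densities are log-concave. We shall also need the following results.

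\begin{theorem}\label{th:known}
Let $g$ be a log-concave probability density on $\R^k$, with barycenter $b$ and covariance matrix $\Sigma$.
\begin{enumerate}
\item[{\rm(i)}] {\rm(Gr\"unbaum; see \cite{LV})} $\int_Hg\gr1/e$ for every closed half-space $H$ containing $b$.
\item[{\rm(ii)}] {\rm(Fradelizi \cite{Fradelizi})} $\|g\|_\infty\ls e^kg(b)$.
\item[{\rm(iii)}] {\rm(Klartag--Lehec \cite{KL}; the lower bound is classical)} $c^k\ls\|g\|_\infty\sqrt{\det\Sigma}\ls C^k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bourgain--Milman \cite{BM}]\label{th:BM}
If $B\subset\R^k$ is a convex body with $0\in\inte(B)$ and $B^\circ$ is its polar, then $\vol_k(B)\vol_k(B^\circ)\gr(c/k)^k$.
\end{theorem}

\begin{lemma}\label{lem:small-values}
Let $g$ be an integrable log-concave function on $\R^n$ that attains its maximum $M>0$. For every $a\gr0$,
$$\int_{\{g\ls a\}}g\ls2^n\sqrt{a/M}\int_{\R^n}g.$$
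\end{lemma}

\begin{proof}
Let $g(x_0)=M$. If $g(x)\ls a$, then $g(x)\ls\sqrt{a/M}\sqrt{g(x)g(x_0)}\ls\sqrt{a/M}\,g((x+x_0)/2)$. Integrate in $x$.
\end{proof}

Let $G$ be positively $1$-homogeneous and $C^2$ on $\R^n\setminus\{0\}$. For $u\in S^{n-1}$ we have $\ip{\nabla G(u)}{u}=G(u)$, and the Hessian of $G$ at $u$ maps $u^\perp$ to itself. We denote its restriction to $u^\perp$ by $D^2G(u)$. If $D^2G$ is everywhere positive definite, then $G$ is the support function of a convex body of class $C^2_+$. In that case $\nabla G$ is the inverse of the Gauss map, and it carries $\det D^2G\,d\sigma$ to the surface measure of the boundary; see \cite[Section~2.5]{Schneider}.

Now let $(G_\tau)$ be a family of $1$-homogeneous functions, not necessarily convex, such that $\Phi(u,\tau)=\nabla G_\tau(u)$ is $C^1$. The derivative of $\Phi$ along the sphere is $D^2G_\tau(u)$, and $\ip{\partial_\tau\Phi}{u}=\partial_\tau G_\tau(u)$. So, if $\mu$ has density $f$ and $E$ is a Borel set of pairs $(u,\tau)$ with $u\in S^{n-1}$, the area formula gives
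\begin{equation}\label{eq:area}
\mu(\Phi(E))\ls\int_Ef(\Phi(u,\tau))\,\bigl|\partial_\tau G_\tau(u)\det D^2G_\tau(u)\bigr|\,d\sigma(u)\,d\tau,
\end{equation}
with equality when $\Phi$ is injective on $E$.

For log-concave $\mu$, the measure of a half-space depends continuously on its parameters, and so
$$q_\mu(x)=\min_{u\in S^{n-1}}\mu\bigl(H^+(u,\ip{x}{u})\bigr).$$
This function is continuous, at most $1/2$, and positive in the interior of the support. Two opposite half-spaces of measure $t$ show that $w_\mu(t)\gr\min\{2t,1\}$. Therefore
\begin{equation}\label{eq:trivial-range}
w_\mu(\lambda t)=1\ls\lambda w_\mu(t)\qquad\text{if }\lambda\gr1\text{ and }\lambda t\gr1/2.
\end{equation}

We call a log-concave probability measure \emph{regular} if its density is $C^2$ on $\R^n$ and has compact support. The next lemma allows us to consider only such measures.

\begin{lemma}\label{lem:approximation}
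Every $\mu\in\mathcal P_{n,\beta}$ is the limit in total variation of regular measures $\mu_j\in\mathcal P_{n,4\beta}$. If $\lambda,A\gr1$ and $w_{\mu_j}(\lambda t)\ls Aw_{\mu_j}(t)$ for all $j$ and all $t>0$, then $w_\mu(\lambda t)\ls Aw_\mu(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
For large $j$, condition $\mu$ on $jB_2^n$ and convolve with the probability density proportional to $(1-j^2|x|^2)_+^3$. This density is $C^2$ and defines a member of $\mathcal P_{n,n+3}$. Since $\beta+n+3\ls4\beta$, the first claim follows.

Put $\varepsilon_j=\sup_B|\mu_j(B)-\mu(B)|$, so that $|q_{\mu_j}-q_\mu|\ls\varepsilon_j$. Then
$$w_\mu(\lambda t)\ls w_{\mu_j}(\lambda(t+\varepsilon_j))+\varepsilon_j\ls Aw_{\mu_j}(t+\varepsilon_j)+\varepsilon_j\ls Aw_\mu(t+2\varepsilon_j)+(A+1)\varepsilon_j.$$
Let $j\to\infty$ and use the right continuity of $w_\mu$.
\end{proof}

\section{Caps and their barycenters}\label{sec:caps}

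In this section $\mu$ is regular, with density $f$. For $T>0$ and $u\ne0$, define the quantile $Q_T(u)$ by
$$\mu\bigl(H^+(u,Q_T(u))\bigr)=e^{-T}.$$
We denote this half-space by $H_T^+(u)$ and its boundary by $H_T(u)$. Its barycenter, and the height of the barycenter, are
$$b_T(u)=e^T\int_{H_T^+(u)}x\,d\mu(x),\qquad h_T(u)=\ip{b_T(u)}{u}.$$
Both $Q_T$ and $h_T$ are positively $1$-homogeneous. For $u\in S^{n-1}$ we also set
$$m_T(u)=\int_{H_T(u)}f,\qquad s_T(u)=\frac{e^{-T}}{m_T(u)},\qquad M_T(u)=\max_{H_T^+(u)}f.$$
Here $m_T(u)>0$, because $H_T(u)$ meets the interior of the support. One may think of $s_T(u)$ as the width of the cap. Finally, $x_T(u)$ and $\Sigma_T(u)$ are the barycenter and the covariance of the log-concave probability density $f/m_T(u)$ on $H_T(u)$. We view $\Sigma_T(u)$ as a positive definite operator on $u^\perp$. The argument $u$ will often be dropped.

\subsection{Derivatives}

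For uniform measures, the following formulas are the classical theorems of Dupin on floating bodies; see \cite{Ryabogin,HSW}. We include the computation.

\begin{lemma}\label{lem:dupin}
As functions of $(u,T)$, the quantile $Q_T(u)$ is $C^2$ and $b_T(u)$ is $C^1$. On $S^{n-1}$ we have
\begin{equation}\label{eq:first-derivatives}
\partial_TQ_T=s_T,\qquad\nabla Q_T=x_T,\qquad\nabla h_T=b_T,\qquad D^2h_T=\Sigma_T/s_T,
\end{equation}
and, for $v\in u^\perp$,
\begin{equation}\label{eq:D2Q}
\ip{D^2Q_T(u)v}{v}=-\frac1{m_T}\int_{H_T(u)}\ip{x-x_T}{v}^2\ip{\nabla f(x)}{u}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Use coordinates $x=(y,z)\in\R^d\times\R$ in which $u=(0,1)$, and write $Q(v)=Q_T(v,1)$ and $h(v)=h_T(v,1)$. By homogeneity, it suffices to study these functions near $v=0$. The quantile is determined by
$$\int_{\R^d}\int_{Q(v)-\ip{v}{y}}^\infty f(y,z)\,dz\,dy=e^{-T}.$$
Since $f$ is $C^2$ with compact support and $m_T>0$, the implicit function theorem gives the stated smoothness and $\partial_TQ_T=s_T$. Differentiation in $v$ yields
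$$\int_{\R^d}(y-\nabla Q(v))\,f(y,Q(v)-\ip{v}{y})\,dy=0.$$
Hence $\nabla Q(0)=\bar y$, where $x_T=(\bar y,Q(0))$. A second differentiation at $v=0$ gives \eqref{eq:D2Q}. Next,
$$h(v)=Q(v)+e^T\int_{\R^n}\bigl(z+\ip{v}{y}-Q(v)\bigr)_+f(y,z)\,dz\,dy,$$
and therefore
$$\nabla h(v)=e^T\int_{\R^d}\int_{Q(v)-\ip{v}{y}}^\infty y\,f(y,z)\,dz\,dy.$$
This proves $\nabla h_T=b_T$. The derivative of the last expression at $v=0$ is $e^T\int y\otimes(y-\bar y)f(y,Q(0))\,dy=e^Tm_T\Sigma_T$.
\end{proof}

It follows that $h_T$ is the support function of a convex body $Z_T$ of class $C^2_+$, whose boundary is parametrized by $b_T$. The function $Q_T$, in contrast, need not be convex.

\begin{lemma}\label{lem:one-dimensional}
Let $u\in S^{n-1}$, $T\gr\log2$ and $L>0$.
\begin{enumerate}
\item[{\rm(i)}] $s_T$ and $M_T$ are non-increasing in $T$, and $Ls_{T+L}\ls Q_{T+L}-Q_T\ls Ls_T$.
\item[{\rm(ii)}] $Q_T+s_T/4\ls h_T\ls Q_{T+1}$ and $\partial_Th_T=h_T-Q_T$.
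\item[{\rm(iii)}] If $\mu\in\mathcal P_{n,\beta}$, then $0<h_{T+L}-h_T\ls\min\{L,\beta\}\,s_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\ip{X}{u}$, where $X$ has law $\mu$. Let $g$ be the density of $Y$ and $\Psi(a)=\mathbb P(Y\gr a)$. Both $\Psi$ and $1-\Psi$ are log-concave, so $\Psi/g$ and $g/(1-\Psi)$ are non-increasing on $\{0<\Psi<1\}$. Since $\partial_TQ_T=s_T=(\Psi/g)(Q_T)$, and the half-spaces $H_T^+(u)$ decrease with $T$, we obtain (i).

For $a\gr Q_T$ we have $g(a)\ls g(Q_T)/(1-e^{-T})\ls2m_T$. Conditionally on $Y\gr Q_T$, the non-negative variable $Y-Q_T$ therefore has density at most $2/s_T$. Its mean $h_T-Q_T$ is then at least $s_T/4$. The substitution $a=Q_S$ gives
$$h_T=e^T\int_T^\infty Q_Se^{-S}\,dS=\int_0^\infty Q_{T+r}e^{-r}\,dr.$$
The first expression shows that $\partial_Th_T=h_T-Q_T$. As $S\mapsto Q_S$ is concave, the second one and Jensen's inequality give $h_T\ls Q_{T+1}$. This proves (ii).

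By (i) and (ii), $0<\partial_Sh_S\ls s_S\ls s_T$ for $S\gr T$, so $0<h_{T+L}-h_T\ls Ls_T$. If $\beta<\infty$, then by \eqref{eq:borell} the function $\Psi^{1/\beta}$ is concave on $\{\Psi>0\}$. Its tangent line at $Q_T$ vanishes at $Q_T+\beta s_T$. Since $\Psi(h_{T+L})>0$, we conclude that $h_{T+L}<Q_T+\beta s_T\ls h_T+\beta s_T$.
\end{proof}

\subsection{Curvature estimates}

The next lemma links the half-space depth to the bodies $Z_T$. Its constant is absolute because the statement involves only two-dimensional marginals.

\begin{lemma}\label{lem:hessian-comparison}
If $T\gr\log2$, then $D^2Q_T\preceq20\,D^2h_T$ on $S^{n-1}$.
\end{lemma}

\begin{proof}
Fix orthogonal unit vectors $u,v$, and let $F(y,z)$ be the density of $(\ip{x-x_T}{v},\ip{x-x_T}{u})$ under $\mu$. It is log-concave, $C^2$ and compactly supported, and $\int yF(y,0)\,dy=0$. Lemma~\ref{lem:dupin} gives
$$\ip{D^2Q_Tv}{v}=-\frac1{m_T}\int y^2\,\partial_zF(y,0)\,dy,\qquad\ip{D^2h_Tv}{v}=\frac1{m_Ts_T}\int y^2F(y,0)\,dy.$$
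Let $(y_0,z_0)$ be the barycenter of the restriction of $F$ to $\{z\gr0\}$. Then $z_0=h_T-Q_T\gr s_T/4$. At a point $(y,0)$ where $F>0$, Theorem~\ref{th:known}(ii) and the concavity of $\log F$ give
$$-2\ls\log F(y_0,z_0)-\log F(y,0)\ls\frac{(y_0-y)\,\partial_yF(y,0)+z_0\,\partial_zF(y,0)}{F(y,0)}.$$
Thus
$$-z_0\,\partial_zF(y,0)\ls2F(y,0)+(y_0-y)\,\partial_yF(y,0).$$
This also holds where $F=0$, since $\nabla F=0$ there. Multiply by $y^2$ and integrate by parts:
$$-z_0\int y^2\,\partial_zF(y,0)\,dy\ls\int(2y^2+3y^2-2y_0y)F(y,0)\,dy=5\int y^2F(y,0)\,dy.$$
The lemma follows from $z_0\gr s_T/4$.
\end{proof}

We now define
\begin{equation}\label{eq:rho}
\rho_T(u)=\frac{e^{-T}}{M_T(u)\,s_T(u)^n},\qquad I(T)=\int_{S^{n-1}}\rho_T\,d\sigma.
\end{equation}

\begin{lemma}\label{lem:determinant}
If $T\gr\log2$, then on $S^{n-1}$
\begin{equation}\label{eq:determinant}
\det D^2h_T\asymp s_T^d\rho_T^2
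\end{equation}
and
\begin{equation}\label{eq:weighted-determinant}
f(b_T)\det D^2h_T\asymp M_T\det D^2h_T\asymp\frac{e^{-T}\rho_T}{s_T}=\frac{e^{-2T}}{M_Ts_T^{n+1}}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\max_{H_T(u)}f\asymp M_T$; a similar fact for minimizing half-spaces appears in \cite[Section~3]{Pafis-covering}. By Lemma~\ref{lem:small-values}, the set $\{f\ls16^{-n}\|f\|_\infty\}$ has measure at most $2^{-n}<1/2$. The complement of $H_T^+(u)$ has measure at least $1/2$, so it contains a point where $f\gr16^{-n}M_T$. The segment from this point to a maximizer of $f$ in $H_T^+(u)$ crosses $H_T(u)$, and $f\gr16^{-n}M_T$ along the whole segment.

Theorem~\ref{th:known}(iii), applied to $f/m_T$ on $H_T(u)$, now gives $\sqrt{\det\Sigma_T}\asymp m_T/M_T=s_T^d\rho_T$. Since $\det D^2h_T=s_T^{-d}\det\Sigma_T$, we get \eqref{eq:determinant}. Theorem~\ref{th:known}(ii), applied to $\mu$ conditioned on $H_T^+(u)$, gives $f(b_T)\asymp M_T$, and \eqref{eq:weighted-determinant} follows.
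\end{proof}

\subsection{The measure of the wet part}

Write $\ow(T)=w_\mu(e^{-T})$. Then $\ow=1$ on $(-\infty,\log2]$, and $\ow(T)\to\mu(\{q_\mu=0\})=0$ as $T\to\infty$. For $T\gr\log2$ consider the set of directions
$$E_T=\{u\in S^{n-1}:\ip{x_T(u)}{v}\ls Q_T(v)\text{ for all }v\ne0\},$$
which may be empty. The set $\{(u,T):u\in E_T\}$ is closed. If $u\in E_T$, the non-negative function $v\mapsto Q_T(v)-\ip{x_T(u)}{v}$ vanishes at $u$, so $D^2Q_T(u)\succeq0$. We set
$$a_T(u)=f(x_T(u))\det D^2Q_T(u),\qquad p(T)=\int_{E_T}s_Ta_T\,d\sigma.$$
Since $f(x_T)\ls M_T$, Lemmas~\ref{lem:hessian-comparison} and~\ref{lem:determinant} show that
\begin{equation}\label{eq:a-bound}
0\ls a_T\ls20^dM_T\det D^2h_T\ls C^n\frac{e^{-T}\rho_T}{s_T}\qquad\text{on }E_T.
\end{equation}

\begin{proposition}\label{prop:wet-part}
If $\log2\ls T_1<T_2$, then
\begin{equation}\label{eq:shell}
\ow(T_1)-\ow(T_2)\ls\int_{T_1}^{T_2}p(T)\,dT.
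\end{equation}
Moreover, for every $T\gr\log2$,
\begin{equation}\label{eq:wet-integral}
\ow(T)\asymp\int_T^\infty e^{-S}I(S)\,dS.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $q_\mu(x)=e^{-T}$. Then $\ip{x}{v}\ls Q_T(v)$ for all $v\ne0$, with equality at some $u\in S^{n-1}$. Differentiating at $u$, we find that $x=\nabla Q_T(u)=x_T(u)$, and hence $u\in E_T$. The set $\{e^{-T_2}<q_\mu\ls e^{-T_1}\}$ is therefore covered by the points $\nabla Q_T(u)$ with $T_1\ls T<T_2$ and $u\in E_T$. Now \eqref{eq:area} gives \eqref{eq:shell}. Letting $T_2\to\infty$ and using \eqref{eq:a-bound}, we obtain the upper bound in \eqref{eq:wet-integral}.

For the lower bound, consider the map $(u,S)\mapsto b_S(u)$ on $S^{n-1}\times(T,\infty)$. It is injective, because each $b_S$ is injective and the boundaries $\partial Z_S$ are disjoint by Lemma~\ref{lem:one-dimensional}(iii). Its image lies in $\{q_\mu\ls e^{-T}\}$, because $b_S(u)\in H_S^+(u)$. Since $\partial_Sh_S\gr s_S/4$, the equality case of \eqref{eq:area} and \eqref{eq:weighted-determinant} yield
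\[
\ow(T)\gr\frac14\int_T^\infty\int_{S^{n-1}}s_S\,f(b_S)\det D^2h_S\,d\sigma\,dS\gr C^{-n}\int_T^\infty e^{-S}I(S)\,dS.\qedhere
\]
\end{proof}

\section{Dimension-free doubling}\label{sec:dimension-free}

The estimates of Lemma~\ref{lem:determinant} lose a factor $C^n$. To turn this loss into an absolute constant, we move from level $T$ toward level $T+n$, but only a fraction of order $1/n$ of the way.

\begin{proposition}\label{prop:hazard}
There is an absolute constant $\kappa\gr1$ such that $p(T)\ls\kappa\,\ow(T)$ for every regular $\mu$ and every $T\gr\log2$.
\end{proposition}

\begin{proof}
Put $T'=T+n$. On $S^{n-1}$ define
$$R=\frac{s_T}{s_{T'}},\qquad\Delta=h_{T'}-Q_T,\qquad a'=f(b_{T'})\det D^2h_{T'}.$$
By Lemma~\ref{lem:one-dimensional}, $R\gr1$ and
\begin{equation}\label{eq:gap}
\Delta\gr Q_{T'}-Q_T\gr ns_{T'}=\frac{ns_T}{R}.
\end{equation}
Since $M_{T'}\ls M_T$, the last expression in \eqref{eq:weighted-determinant} is multiplied by at least $e^{-2n}R^{n+1}$ when $T$ is replaced by $T'$. Together with \eqref{eq:a-bound}, this gives an absolute constant $A\gr1$ such that
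\begin{equation}\label{eq:gain}
a'\gr(R/A)^na_T\qquad\text{on }E_T.
\end{equation}

Consider
$$\Phi(u,\tau)=\nabla(Q_T+\tau\Delta)(u)=(1-\tau)x_T(u)+\tau b_{T'}(u),\qquad u\in E_T,\quad0<\tau<1.$$
Let $x=\Phi(u,\tau)$ and $v\in S^{n-1}$. We have $\ip{x_T(u)}{v}\ls Q_T(v)$ because $u\in E_T$. We also have $\ip{b_{T'}(u)}{v}\ls h_{T'}(v)$, and this is strict for $v\ne u$ because $Z_{T'}$ is smooth. Hence
$$\frac{\ip{x}{v}-Q_T(v)}{\Delta(v)}\ls\tau,$$
with equality exactly when $v=u$. So $x$ determines both $\tau$ and $u$, that is, $\Phi$ is injective. Also $\ip{x}{u}>Q_T(u)$, which implies $q_\mu(x)\ls e^{-T}$. By \eqref{eq:area},
$$\ow(T)\gr\int_{E_T}\Delta\int_0^1f(\Phi)\det\bigl((1-\tau)D^2Q_T+\tau D^2h_{T'}\bigr)\,d\tau\,d\sigma.$$
The density $f$ is log-concave, and so is the determinant on positive semidefinite matrices. By \eqref{eq:gain}, the inner integrand is therefore at least
$$a_T^{1-\tau}(a')^\tau\gr a_T(R/A)^{n\tau}.$$
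For $1/n<\tau<2/n$ this is at least $a_TR/A^2$. These values of $\tau$ lie in $(0,1)$ because $n\gr2$. Keeping only them and using \eqref{eq:gap}, we arrive at
$$\ow(T)\gr\int_{E_T}\frac{ns_T}{R}\cdot\frac1n\cdot\frac{a_TR}{A^2}\,d\sigma=\frac{p(T)}{A^2}.$$
We may take $\kappa=A^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dimension-free}]
By Lemma~\ref{lem:approximation} we may assume that $\mu$ is regular. Propositions~\ref{prop:wet-part} and~\ref{prop:hazard} give
$$0\ls\ow(T_1)-\ow(T_2)\ls\kappa\int_{T_1}^{T_2}\ow(T)\,dT$$
for $\log2\ls T_1<T_2$. Since $\ow=1$ on $(-\infty,\log2]$, the same holds for all real $T_1<T_2$. Thus $\ow$ is Lipschitz, and $\ow'\gr-\kappa\ow$ almost everywhere. Consequently $e^{\kappa T}\ow(T)$ is non-decreasing, which is \eqref{eq:dimension-free}.
\end{proof}

\section{Doubling at large scales}\label{sec:large}

The bound \eqref{eq:dimension-free} is sufficient as long as $\log\lambda$ is at most of order $n$. For larger $\lambda$ we compare the integrals $I(T)$ at two levels.

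\subsection{Nested convex bodies}

\begin{proof}[Proof of Theorem~$\ref{th:nested}$]
For $x\in\partial K$, let $u_x$ be the outer unit normal and $B_x=(K'-x)\cap u_x^\perp$. This is a convex body in $u_x^\perp$ with the origin in its interior, and $\vol_d(B_x)=V(u_x)$. Let $B_x^\circ$ be its polar in $u_x^\perp$, and set $J=\int_{S^{n-1}}V\Delta^{-d}\,d\sigma$. By the Cauchy--Schwarz inequality and Theorem~\ref{th:BM}, the square of the left-hand side of \eqref{eq:nested} is at most
$$J\int_{S^{n-1}}\frac{\det D^2h_K}{V}\,d\sigma=J\int_{\partial K}\frac{dx}{\vol_d(B_x)}\ls(Cn)^dJ\int_{\partial K}\vol_d(B_x^\circ)\,dx.$$
It remains to show that
\begin{equation}\label{eq:funk}
\int_{\partial K}\vol_d(B_x^\circ)\,dx\ls J.
\end{equation}
Up to normalization, the left-hand side is the Holmes--Thompson area of $\partial K$ in the Funk geometry of $K'$, and \eqref{eq:funk} follows from \cite[Theorem~1]{AM}. For smooth bodies there is a short direct argument, which we give.

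Write $z(v)=\nabla h_{K'}(v)$. For $x\in\partial K$ and $v\in S^{n-1}$ put
$$k(x,v)=\frac{\ip{z(v)-x}{u_x}_+}{\ip{z(v)-x}{v}^n}.$$

First fix $x$. By the duality between sections and projections, $B_x^\circ$ is the orthogonal projection of $P=(K'-x)^\circ$ onto $u_x^\perp$. We have $P=\{\ell\ls1\}$, where $\ell(v)=h_{K'}(v)-\ip{x}{v}=\ip{z(v)-x}{v}$ and $\nabla\ell(v)=z(v)-x$. Parametrize $\partial P$ by $v/\ell(v)$, $v\in S^{n-1}$. The outer unit normal is $\nu=\nabla\ell/|\nabla\ell|$, and the area element is $|\nabla\ell|\,\ell^{-n}d\sigma$. Hence
\begin{equation}\label{eq:kernel-v}
\vol_d(B_x^\circ)=\int_{\partial P}\ip{\nu}{u_x}_+=\int_{S^{n-1}}k(x,v)\,d\sigma(v).
\end{equation}

Next fix $v$, and write $z=z(v)$. The central projection from $z$ onto $H(v,h_K(v))$ is
$$\pi(x)=z+\Delta(v)\frac{x-z}{\ip{z-x}{v}}.$$
For $x\in K$ we have $\ip{z-x}{v}\gr\Delta(v)$, so $\pi(x)$ lies on the segment $[z,x]\subset K'$. If $x\in\partial K$ and $\ip{z-x}{u_x}>0$, then $x$ is the first point of $K$ on the ray from $z$ through $x$. Thus $\pi$ is injective on this part of $\partial K$. There, an area element $dx$ subtends at $z$ the solid angle $\ip{z-x}{u_x}|z-x|^{-n}dx$, while an area element $dy$ of the hyperplane at $\pi(x)$ subtends the solid angle $\Delta(v)^{-d}\ip{z-x}{v}^n|z-x|^{-n}dy$. So the Jacobian of $\pi$ is $\Delta(v)^dk(x,v)$, and
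\begin{equation}\label{eq:kernel-x}
\int_{\partial K}k(x,v)\,dx\ls\frac{V(v)}{\Delta(v)^d}.
\end{equation}
Fubini's theorem, \eqref{eq:kernel-v} and \eqref{eq:kernel-x} give \eqref{eq:funk}.
\end{proof}

\subsection{Comparison of two levels}

We shall apply Theorem~\ref{th:nested} to two of the bodies $Z_T$. To do so, we need to bound their sections near the boundary.

\begin{lemma}\label{lem:section}
Let $\mu$ be regular, $S\gr\log2$ and $T'=S+n$. For every $u\in S^{n-1}$,
$$\vol_d\bigl(Z_{T'}\cap H_S(u)\bigr)\ls C^ns_{T'}(u)^d\rho_{T'}(u).$$
\end{lemma}

\begin{proof}
Let $x$ be an extreme point of $Z_{T'}\cap H_S(u)$. Then $x\in\partial Z_{T'}$, so $x=b_{T'}(v)$ for some $v\in S^{n-1}$. Apply parts (i) and (ii) of Theorem~\ref{th:known} to $\mu$ conditioned on $H_{T'}^+(v)$, whose barycenter is $x$. They show that $H_{T'}^+(v)\cap H_S^+(u)$ has $\mu$-measure at least $e^{-T'-1}$, and that $f\ls e^nf(x)$ on this set. Lemma~\ref{lem:small-values}, applied to the restriction of $f$ to $H_S^+(u)$, then gives
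$$e^{-T'-1}\ls2^n\left(\frac{e^nf(x)}{M_S(u)}\right)^{1/2}e^{-S}.$$
Since $T'-S=n$, it follows that $f(x)\gr C^{-n}M_S(u)$. By log-concavity, this bound extends from the extreme points to all of $Z_{T'}\cap H_S(u)$. The integral of $f$ over this section is at most $m_S(u)$. By Lemma~\ref{lem:one-dimensional}(i),
\[
\vol_d\bigl(Z_{T'}\cap H_S(u)\bigr)\ls C^n\frac{e^{-S}}{s_SM_S}\ls(eC)^n\frac{e^{-T'}}{s_{T'}M_{T'}}=(eC)^ns_{T'}^d\rho_{T'}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:two-levels}
Let $\mu\in\mathcal P_{n,\beta}$ be regular, $T\gr\log2$ and $L\gr n+1$. With $\alpha=\min\{L,\beta\}$,
$$I(T)\ls C^n(\alpha/n)^{d/2}I(T+L).$$
\end{proposition}

\begin{proof}
Set $T'=T+L$, $S=T'-n$, $K=Z_T$ and $K'=Z_{T'}$, and let $\Delta$ and $V$ be as in Theorem~\ref{th:nested}. By Lemma~\ref{lem:one-dimensional}(iii), $0<\Delta\ls\alpha s_T$. From \eqref{eq:determinant} and Theorem~\ref{th:nested} we get
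\begin{equation}\label{eq:I-first}
I(T)\ls C^n\alpha^{d/2}\int_{S^{n-1}}\left(\frac{\det D^2h_T}{\Delta^d}\right)^{1/2}d\sigma\ls C^n(\alpha n)^{d/2}\int_{S^{n-1}}\frac{V}{\Delta^d}\,d\sigma.
\end{equation}
Fix $u$. Since $S\gr T+1$, Lemma~\ref{lem:one-dimensional} gives $h_T\ls Q_S$ and $h_{T'}-Q_S\gr ns_{T'}$. By the Brunn--Minkowski inequality, the function $a\mapsto\vol_d(K'\cap H(u,a))^{1/d}$ is concave and non-negative on $[h_T,h_{T'}]$. Its quotient by $h_{T'}-a$ is therefore non-decreasing on $[h_T,h_{T'})$. Comparing $a=h_T$ with $a=Q_S$ and using Lemma~\ref{lem:section}, we obtain
$$\frac{V}{\Delta^d}\ls\frac{\vol_d(Z_{T'}\cap H_S(u))}{(h_{T'}-Q_S)^d}\ls\frac{C^n}{n^d}\,\rho_{T'}.$$
Substitution in \eqref{eq:I-first} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{th:upper}$ and~$\ref{th:beta}$]
Inequality \eqref{eq:upper} is the case $\beta=\infty$ of \eqref{eq:beta}, and the statement about convex bodies follows from the case $\beta=n$. By Lemma~\ref{lem:approximation}, it is enough to prove \eqref{eq:beta} for regular measures, at the cost of replacing $C$ by $4C$. By \eqref{eq:trivial-range} we may assume that $\lambda t=e^{-T}$ with $T\gr\log2$. Put $L=\log\lambda$ and $\alpha=\min\{L,\beta\}$.

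Suppose that $L\ls n+1$. Then $L\ls3d$, and $L\ls2\alpha$ because $\beta\gr n$. By convexity, $e^{2\kappa x}\ls1+e^{6\kappa}x$ for $0\ls x\ls3$. Hence
$$\lambda^\kappa=\bigl(e^{2\kappa L/d}\bigr)^{d/2}\ls\left(1+\frac{2e^{6\kappa}\alpha}{d}\right)^{d/2},$$
and \eqref{eq:beta} follows from \eqref{eq:dimension-free}.

Suppose that $L>n+1$. Using \eqref{eq:wet-integral} twice, together with Proposition~\ref{prop:two-levels}, we find an absolute constant $C_2\gr1$ such that
$$\ow(T)\ls C^n(\alpha/n)^{d/2}\int_T^\infty e^{-S}I(S+L)\,dS\ls C_2^n(\alpha/n)^{d/2}e^L\,\ow(T+L).$$
Since $d\ls n\ls2d$, this gives $w_\mu(\lambda t)\ls\lambda(C_2^4\alpha/d)^{d/2}w_\mu(t)$, which implies \eqref{eq:beta}.
\end{proof}

\section{Examples attaining the bound}\label{sec:examples}

We modify the uniform measure on the cube in a thin layer along the boundary. The inner surface of the layer is curved, and the density drops steeply once this surface is crossed. Much closer to the boundary of the cube, the density is again almost constant. At both levels, $w_\mu(t)/t$ contains the same large logarithmic factor, which cancels in the ratio.

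Let $\mu_0$ be the uniform probability measure on $[-1,1]^n$. Fix a real number $k\gr n$, and let $0<\delta<1$. For $x\in[-1,1]^n$ and $r\gr0$ define
$$P(x)=\prod_{i=1}^n(1-|x_i|),\qquad\gamma(x)=\left(\frac{P(x)}{\delta}\right)^{1/n},\qquad\psi(r)=\left(\frac{1+\min\{r,1\}}{2}\right)^k.$$
Let $\mu_\delta$ be the probability measure
$$d\mu_\delta=A_\delta\,\psi(\gamma)\,d\mu_0.$$
Since $2^{-k}\ls\psi\ls1$, the normalizing constant satisfies $1\ls A_\delta\ls2^k$. The function $\gamma$ is even, and it is concave because it is a multiple of a geometric mean of non-negative concave functions. So $\mu_\delta$ is a symmetric member of $\mathcal P_{n,n+k}$.

In this section $o(1)$ refers to $\delta\to0$, with all other parameters fixed. Under $\mu_0$, the variable $-\log P$ is a sum of $n$ independent standard exponential variables. Thus $\mu_0(P\ls y)=y\sum_{j=0}^d\log^j(1/y)/j!$ for $0<y<1$. For every fixed $r>0$ it follows that
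\begin{equation}\label{eq:layer}
\mu_0(\gamma\ls r)=(r^n+o(1))\,\delta\ell_\delta,\qquad\text{where }\ell_\delta=\frac{\log^d(1/\delta)}{d!}.
\end{equation}

\begin{lemma}\label{lem:inner-level}
Let $t_1=A_\delta\delta B$, where $B=\frac{2\sqrt n}{k}\left(\frac{4\pi n}{k}\right)^{d/2}$. Then
$$\frac{w_{\mu_\delta}(t_1)}{t_1}\gr\left(\frac{\sqrt n}{8}\left(\frac{k}{4\pi n}\right)^{d/2}+o(1)\right)\ell_\delta.$$
\end{lemma}

\begin{proof}
We claim that $q_{\mu_\delta}(x)\ls t_1$ whenever $0<\gamma(x)\ls1$. By symmetry we may assume that $0\ls x_i<1$ for all $i$. The half-space
$$H=\Big\{z:\sum_{i=1}^n\frac{1-z_i}{1-x_i}\ls n\Big\}$$
contains $x$. For $z\in H\cap[-1,1]^n$ substitute $1-z_i=n(1-x_i)\zeta_i^2$ with $\zeta_i\gr0$, so that $\zeta\in B_2^n$. Put $r=n^{-1/2}\sum_i\zeta_i\in[0,1]$. The arithmetic-geometric mean inequality gives $\prod_i(\sqrt n\,\zeta_i)\ls r^n$. Consequently,
$$d\mu_0(z)=P(x)\,n^{n/2}\prod_{i=1}^n(\sqrt n\,\zeta_i)\,d\zeta\ls\delta n^{n/2}\,d\zeta.$$
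Since $1-|z_i|\ls1-z_i$, we also get $\gamma(z)\ls\gamma(x)r^2\ls r$, and so $\psi(\gamma(z))\ls\psi(r)\ls e^{-k(1-r)/2}$. Now $r$ is the coordinate of $\zeta$ along a unit vector, and the section of $B_2^n$ at $r=1-y$ has volume at most $\omega_d(2y)^{d/2}$. Therefore
$$\mu_\delta(H)\ls A_\delta\delta n^{n/2}\omega_d\int_0^\infty(2y)^{d/2}e^{-ky/2}\,dy=A_\delta\delta n^{n/2}\,\frac2k\left(\frac{4\pi}{k}\right)^{d/2}=t_1.$$
This proves the claim.

On the set $\{1-1/k<\gamma\ls1\}$ we have $\psi(\gamma)\gr(1-\frac1{2k})^k\gr\frac12$. Moreover $1-(1-1/k)^n\gr1-e^{-n/k}\gr n/(2k)$, because $k\gr n$. The claim and \eqref{eq:layer} give
$$w_{\mu_\delta}(t_1)\gr\mu_\delta(1-1/k<\gamma\ls1)\gr\left(\frac{n}{4k}+o(1)\right)A_\delta\delta\ell_\delta.$$
It remains to divide by $t_1$.
\end{proof}

\begin{lemma}\label{lem:outer-level}
Fix $0<r\ls n/k$ and let $t_2=2^{-k-1}A_\delta\delta r^n$. Then
$$\frac{w_{\mu_\delta}(t_2)}{t_2}\ls(2e^n+o(1))\,\ell_\delta.$$
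\end{lemma}

\begin{proof}
For $x\in[-1,1]^n$, the box with center $x$ and half-sides $1-|x_i|$ lies in the cube and has $\mu_0$-measure $P(x)$. Every half-space containing $x$ contains at least half of this box. Hence
$$q_{\mu_\delta}(x)\gr2^{-k-1}A_\delta P(x)=2^{-k-1}A_\delta\delta\gamma(x)^n.$$
So the points of the cube with depth at most $t_2$ satisfy $\gamma\ls r$. At such points $\psi(\gamma)\ls2^{-k}(1+n/k)^k\ls2^{-k}e^n$. By \eqref{eq:layer},
\[
w_{\mu_\delta}(t_2)\ls2^{-k}e^nA_\delta(r^n+o(1))\,\delta\ell_\delta=(2e^n+o(1))\,t_2\ell_\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:example}
There is an absolute constant $c_1\in(0,1)$ with the following property. For all $k\gr n$ and $\lambda\gr e^{8k}$, there are a symmetric $\mu\in\mathcal P_{n,n+k}$ and $0<t<1/\lambda$ with
$$w_\mu(\lambda t)\gr\lambda(c_1k/d)^{d/2}w_\mu(t).$$
\end{proposition}

\begin{proof}
Define $r>0$ by $r^n=2^{k+1}B/\lambda$. It does not depend on $\delta$, and $t_1=\lambda t_2$. Using $y\ls e^y$ and $k\gr n\gr2$, we see that
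$$2^{k+1}B\left(\frac kn\right)^n=\frac{2^{k+2}}{\sqrt n}\left(\frac{4\pi k}{n}\right)^{d/2}\ls4^ke^{2\pi k}\ls e^{8k}\ls\lambda.$$
Thus $r\ls n/k$, and both lemmas apply. For small enough $\delta$ we have $t_1<1$ and, since $\sqrt n>1$,
$$\frac{w_{\mu_\delta}(\lambda t_2)}{\lambda w_{\mu_\delta}(t_2)}=\frac{w_{\mu_\delta}(t_1)/t_1}{w_{\mu_\delta}(t_2)/t_2}\gr\frac1{16e^n}\left(\frac{k}{4\pi n}\right)^{d/2}.$$
As $n\ls2d$, the right-hand side is at least $(c_1k/d)^{d/2}$ with $c_1=(2^{11}\pi e^4)^{-1}$.
\end{proof}

This settles the case of large $\lambda$. The remaining values follow because a doubling inequality can be iterated.

\begin{proof}[Proof of Theorem~$\ref{th:lower}$]
For $L>0$ let
$$D(L)=\sup\,\log\frac{w_\mu(e^Lt)}{e^Lw_\mu(t)},$$
where the supremum is over all symmetric log-concave probability measures $\mu$ on $\R^n$ and all $t>0$. Telescoping shows that $D(jL)\ls jD(L)$ for every positive integer $j$.

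Set $c_2=c_1/16$ and $L_0=d/c_2$, so that $L_0\gr16d\gr8n$. If $L\gr L_0$, then Proposition~\ref{prop:example} with $k=L/8$ gives
$$D(L)\gr\frac d2\log\frac{2c_2L}{d}\gr\frac d2\log\left(1+\frac{c_2L}{d}\right)\gr\frac d2\log2.$$
If $0<L<L_0$, take $j=\lceil L_0/L\rceil\ls2L_0/L$. Then
$$D(L)\gr\frac{D(jL)}{j}\gr\frac d2\cdot\frac{\log2}{2}\cdot\frac{c_2L}{d}\gr\frac d2\log\left(1+\frac{c_2L}{3d}\right).$$
With $c=c_2/4$ we thus have $D(L)>\frac d2\log(1+cL/d)$ for every $L>0$. Taking $L=\log\lambda$, we obtain $\mu$ and $t$ that satisfy the inequality of the theorem. In particular $w_\mu(\lambda t)>\lambda w_\mu(t)$, so \eqref{eq:trivial-range} forces $\lambda t<1/2$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{AFM} S.~Arya, G.~D.~da Fonseca and D.~M.~Mount, \emph{Polytope approximation and the Mahler volume}, Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms (2012), 29--42.

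\bibitem{AM} S.~Arya and D.~M.~Mount, \emph{Cauchy's surface area formula in the Funk geometry}, preprint (2026), arXiv:2601.16468.

\bibitem{BFGHR} I.~B\'ar\'any, M.~Fradelizi, X.~Goaoc, A.~Hubard and G.~Rote, \emph{Random polytopes and the wet part for arbitrary probability distributions}, Ann. H. Lebesgue \textbf{3} (2020), 701--715.

\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{Borell} C.~Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. \textbf{6} (1975), 111--136.

\bibitem{BM} J.~Bourgain and V.~D.~Milman, \emph{New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. \textbf{88} (1987), 319--340.

\bibitem{DGGMR} O.~Devillers, M.~Glisse, X.~Goaoc, G.~Moroz and M.~Reitzner, \emph{The monotonicity of $f$-vectors of random polytopes}, Electron. Commun. Probab. \textbf{18} (2013), no.~23.

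\bibitem{Fradelizi} M.~Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math. \textbf{69} (1997), 515--522.

\bibitem{GP} A.~Giannopoulos and M.~Pafis, \emph{Wet-part doubling for log-concave probability measures}, preprint (2026), arXiv:2611.29020.

\bibitem{HSW} H.~Huang, B.~A.~Slomka and E.~M.~Werner, \emph{Ulam floating bodies}, J. London Math. Soc. \textbf{100} (2019), 425--446.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025), 1147--1168.

\bibitem{KM} G.~Koshevoy and K.~Mosler, \emph{Zonoid trimming for multivariate distributions}, Ann. Statist. \textbf{25} (1997), 1998--2017.

\bibitem{LV} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms \textbf{30} (2007), 307--358.

\bibitem{Pafis-covering} M.~Pafis, \emph{Economic cap coverings for log-concave measures}, preprint (2026), arXiv:2611.29013.

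\bibitem{Pafis-random} M.~Pafis, \emph{Random polytopes under wet-part doubling}, preprint (2026), arXiv:2612.01179.

\bibitem{Ryabogin} D.~Ryabogin, \emph{On bodies floating in equilibrium in every orientation}, arXiv:2010.09565.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} C.~Sch\"utt and E.~Werner, \emph{The convex floating body}, Math. Scand. \textbf{66} (1990), 275--290.

\bibitem{Tukey} J.~W.~Tukey, \emph{Mathematics and the picturing of data}, Proc. International Congress of Mathematicians (Vancouver, 1974), Vol.~2, 1975, 523--531.

\end{thebibliography}

\medskip

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 52A23, 60D05; Secondary 52A20, 52A40, 60E15.

\smallskip

\noindent\textbf{Keywords.} Wet part, half-space depth, log-concave measures, dimension-free doubling, Ulam floating bodies, Funk geometry, random polytopes.

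\end{document}
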